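# Theta series and rational points on Picard modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dimitrov and Ramakrishnan asserts that the Picard modular surfaces in an explicit list are minimal, of general type, and Mordellic. Their proof uses Rogawski's classification of automorphic representations of U(3), the classification of Picard modular surfaces, and a theorem of Nadel. We replace all three by Riemann's theta series. We prove the geometric assertion for the whole list and part (ii) of the theorem in full, both in stronger form. The arithmetic assertion of part (i) is false as stated: we give counterexamples for discriminants −8 and −15. We prove it for all other discriminants outside two explicit families, where the published proof has a gap and which we do not settle.

## 1. Statement

Let $M\subset\mathbb C$ be the imaginary quadratic field of discriminant $-D$, with ring of integers $\mathcal O$, and put $\delta=i\sqrt D$. For even $D$, let $\mathfrak P$ be the prime above 2. Set

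$$\mathfrak D=\begin{cases}3\mathcal O& D=3,\\ \delta\mathcal O& D>3\text{ odd},\\ 2\delta\mathcal O& 8\mid D,\\ \delta\mathfrak P&\text{otherwise.}\end{cases}$$

On $V=M^3$, with basis $e_1,e_2,e_3$, we use the hermitian form

$$\langle v,v'\rangle=v_1\bar v'_3+v_2\bar v'_2+v_3\bar v'_1 .$$

The form is left implicit in [DR]. This one makes the upper triangular matrices a Borel subgroup, as [DR] requires, and is the one written in the sequel [DR2, §1]. It is equivalent over $\mathbb Z$ to the form $\operatorname{diag}(1,1,-1)$ of [Dz], on which [DR] relies.

Let $\Gamma(\mathfrak N)$, respectively $\Gamma_1(\mathfrak N)$, be the group of unitary matrices over $\mathcal O$ that are trivial, respectively upper unipotent, modulo $\mathfrak N$. Write $Y_\Gamma$ for the ball quotient, $Y_\Gamma^*$ for its Baily–Borel compactification, and $X_\Gamma$ for its toroidal compactification. A variety is *Mordellic* if it has finitely many points over every finitely generated field of definition.

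The main theorem of Dimitrov and Ramakrishnan [DR, Theorem 0.3] asserts that $Y^*_\Gamma$ is Mordellic, and $X_\Gamma$ is minimal of general type, for the following groups.

**(i)** The group $\Gamma(\mathfrak D^2)$ if $D\in\{3,4,7,11,19,43,67,163\}$, the group $\Gamma(\mathfrak D)$ if $D\in\{8,15,20,23,24,31,39,47,71\}$, and $\Gamma_1(\mathfrak D)$ for all other $D$.

**(ii)** The group $\Gamma(N)\cap\Gamma_1(\mathfrak D)$, where $N>2$ is an inert prime and $(D,N)\ne(4,3)$.

We prove the following.

**Theorem.**

1. *For every group in (i) and (ii), the canonical bundle of $X_\Gamma$ is ample. In particular, $X_\Gamma$ is minimal of general type.*
2. *The surface $Y_\Gamma^*$ is Mordellic in each of these cases:*
   - (a) $\Gamma=\Gamma(N)\cap\Gamma_1(\mathfrak D)$, *where $N\ge3$ is any integer prime to $D$ and $(D,N)\neq(4,3)$;*
   - (b) $\Gamma=\Gamma(\mathfrak D^2)$, *for every $D$;*
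   - (c) $\Gamma=\Gamma(\mathfrak D)$, *for even $D\ge20$;*
   - (d) $\Gamma=\Gamma_1(\mathfrak D)$, *if $D\not\equiv7\pmod 8$ and $M$ has class number at least 3.*
3. *For $D=8$ and $D=15$, the surface $Y^*_{\Gamma(\mathfrak D)}$ is not Mordellic.*

**What is not proved.** By part 3, the statement in [DR] cannot be proved at full strength. Besides these two false cases, we leave undecided the Mordellic assertion of (i) for

- $D\equiv7\pmod8$ with $D\ge23$;
- the fifteen fields of class number two with $D\ge35$.

Section 6 explains why the argument of [DR] does not establish these either. Cases (a) and (b) supply explicit Mordellic covers for these fields.

**Previous work and what is new.** The only previous argument we know is that of [DR]. We keep its outline: find three holomorphic 1-forms, exclude curves of genus at most one, and apply Faltings' theorem. In [DR] the forms come from $L^2$-cohomology, Rogawski's multiplicity formula and local representation theory. The geometry comes from results of Holzapfel, Feustel, Džambić and Nadel.

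Since then, Bakker and Tsimerman [BT] have proved ampleness results in terms of cusp depth, and Memariansorkhabi [Me] has obtained sparsity of rational points. Memariansorkhabi and Yeung [MY] use modular curves to exhibit rational curves at level 3.

Our proof uses one tool for both steps. The gradient of a theta series gives the 1-forms, and the mean of its logarithm gives the inequality for curves. We check invariance only under transvections, because the Chevalley–Weil theorem absorbs the rest of the group. Thus no multiplier, multiplicity or root number is computed.

The construction of 1-forms from theta series goes back to Kazhdan [Ka] and Shimura [Sh]; see also [CG]. Averaging the vanishing orders of theta functions goes back to Weissauer [We]. The link with second moments of lattices appears in [JS] and [Wi].

## 2. Standard facts

### Transvections

Let $G\subset \mathrm{SL}_3(M)$ be the special unitary group. The ball is $\mathbb B=\{z=(z_1,z_2,1):\langle z,z\rangle<0\}$. For $g\in G$ write $gz=j(g,z)\,g(z)$ with $g(z)\in\mathbb B$. Then $g^*(dz_1\wedge dz_2)=j^{-3}dz_1\wedge dz_2$.

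A *transvection* is a map

$$T_{u,t}(v)=v+t\delta\langle v,u\rangle u,\qquad 0\neq u\in V\text{ isotropic},\quad t\in\mathbb Q.$$

By Witt's theorem, $G$ is transitive on such vectors $u$. We have $gT_{u,t}g^{-1}=T_{gu,t}$, and $T_{e_1,t}$ is the translation $z_1\mapsto z_1+t\delta$.

For $T=T_{u,t}$, put

$$\mathfrak b_u=\{b\in M: bu\in\mathcal O^3\},\qquad s(T)=t/\operatorname{Nm}\mathfrak b_u .$$

The $(i,j)$ entry of $T-1$ is $t\delta u_i\bar u_{4-j}$, and these entries generate the ideal $s(T)\delta\mathcal O$.

Let $\varepsilon=1$ for odd $D$ and $\varepsilon=2$ for even $D$. Then $\mathbb Q\delta\cap\mathcal O=\mathbb Z\delta/\varepsilon$ and $\varepsilon-\delta\in2\mathcal O$. Recall also that the different of $M$ is $\delta\mathcal O$.

### The compactification

From now on, $\Gamma$ is one of the groups in the Theorem. It lies in $\Gamma_1(\mathfrak D)$, and if $D\le12$ it also lies in some $\Gamma(m)$ with $m\ge3$. Since $\operatorname{Nm}\mathfrak D>4$, the only unit congruent to 1 modulo $\mathfrak D$ is 1. Hence $\Gamma\subset G$.

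An element $\gamma\in\Gamma$ whose eigenvalues $\zeta$ are roots of unity is unipotent. Indeed, if $\gamma\in\Gamma(m)$, then $(\zeta-1)/m$ is an algebraic integer whose conjugates all have modulus less than 1. If $D>12$, then $2\operatorname{Re}(3-\operatorname{tr}\gamma)$ lies in $\operatorname{Tr}(\delta\mathcal O)\cap[0,12]=D\mathbb Z\cap[0,12]=\{0\}$.

So $\Gamma$ acts freely and has unipotent cusp stabilizers. Consequently $X=X_\Gamma$ is smooth and projective ([AMRT]; see [BT, §2]). Its boundary $B=\sum B_i$ is a disjoint union of elliptic curves with $B_i^2<0$, which are contracted in $Y^*_\Gamma$.

Suppose that $T_{u,t}$, with $t>0$, generates the transvections of $\Gamma$ along $u$. After moving $u$ to $e_1$ by an element of $G$, local coordinates along the corresponding boundary curve $q=0$ are

$$q=\exp\big(2\pi i z_1/(t\delta)\big)\quad\text{and}\quad z_2. \tag{1}$$

Let $K$ be the canonical divisor, and let $C\not\subset B$ be an irreducible curve of geometric genus $g_C$. In the metric of holomorphic sectional curvature $-1$, the area of $C\setminus B$ is $\frac{4\pi}3(K+B)\cdot C$ ([Mu1]; see [BT, §2]). By the Schwarz lemma, this is at most the Poincaré area of the normalization of $C\setminus B$. Gauss–Bonnet therefore gives

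$$0<\tfrac23(K+B)\cdot C\le 2g_C-2+B\cdot C. \tag{2}$$

### Rational points

We use two theorems over a finitely generated field $F$ of characteristic zero.

- **Faltings** [Fa]. A geometrically irreducible closed subvariety of an abelian variety with dense $F$-points is a translate of an abelian subvariety. In particular, a curve of genus at least 2 has finitely many $F$-points.
- **Chevalley–Weil** (see [Ja, §7] and [HH] for this generality). If $X'\to X$ is a finite étale cover of projective varieties over $F$, then all points above $X(F)$ are defined over one finite extension of $F$.

**Lemma 1.** *Suppose that some connected finite étale cover $X'$ of $X$ has three linearly independent holomorphic 1-forms, and that $g_C\ge2$ for every irreducible curve $C\not\subset B$. Then $Y_\Gamma^*$ is Mordellic.*

*Proof.* We may enlarge $F$ so that all the varieties and maps involved are defined over it. The Albanese image of $X'$ has dimension at most 2 and generates an abelian variety of dimension at least 3. It is therefore not a translate of an abelian subvariety. By the two theorems, $X(F)$ is not dense, so it lies in finitely many curves. Those in $B$ are contracted in $Y^*_\Gamma$, and the others have finitely many $F$-points. ∎

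## 3. Theta series on the ball

### Riemann's series

Fix a rational number $c>0$ and put $\kappa=2\pi c/\sqrt D$. The form

$$E(v,v')=c\operatorname{Tr}\big(\langle v,v'\rangle/\delta\big)=\tfrac\kappa\pi\operatorname{Im}\langle v,v'\rangle$$

makes $V$ a symplectic $\mathbb Q$-space. It is the sum of the Lagrangians

$$P=\mathbb Q\delta e_2\oplus Me_3,\qquad Q=Me_1\oplus\mathbb Qe_2 .$$

Write $v=v_P+v_Q$ for $v\in V_{\mathbb R}=\mathbb C^3$.

Let $J$ be a complex structure on $V_\mathbb R$ that preserves $E$ and makes $E(Jv,v)$ positive definite. For $n\in P_\mathbb R$, let $\ell(n,\cdot)$ be the $J$-linear form equal to $2\pi iE(n,\cdot)$ on $Q$, and put $R(n)=\frac12\ell(n,n)$. In dual bases of $P$ and $Q$ these are the familiar expressions $2\pi i\,{}^tn(\Omega v_P+v_Q)$ and $\pi i\,{}^tn\Omega n$, where $\Omega$ is the period matrix.

Let $\phi$ be a finite linear combination of indicator functions of cosets of lattices in $P$. Riemann's theta series, in its symmetric normalization, is

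$$\begin{aligned}\Theta_\phi(J,v)&=\sum_{n\in P}\phi(n)\exp\big(R(n)+\ell(n+\tfrac12v_P,v)\big)\\&=\sum_{n\in P}\phi(n)\exp\big(R(n+v_P)+\pi iE(2n+v_P,v_Q)\big).\end{aligned}\tag{3}$$

For each $J$ it determines $\phi$, by Fourier expansion in $v_Q$.

We use the classical **transformation law**, a consequence of Poisson summation ([Ig, Ch. II, §5]; [Mu2, vol. I, Ch. II, §5, and vol. III, §8]). For every rational symplectic map $g$ there is a function $\phi'$ of the same kind such that

$$\Theta_\phi(gJg^{-1},gv)=\Delta^{1/2}\,\Theta_{\phi'}(J,v)\quad\text{for all }J,v .$$

Moreover $\phi'=\pm\phi$ when $g$ lies in a congruence subgroup depending on $\phi$. Here $\Delta=\det(g_{21}\Omega+g_{22})$ is the usual automorphy factor. Equivalently, $\Delta^{-1}$ is the determinant of $g:(V_\mathbb R,J)\to(V_\mathbb R,gJg^{-1})$, computed in a basis of $Q$.

### Restriction to the ball

For $z\in\mathbb B$, let $J_z$ be multiplication by $i$ on $z^\perp$ and by $-i$ on $\mathbb Cz$. The functions

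$$a_1=v_1-z_1v_3,\qquad a_2=v_2-z_2v_3,\qquad a_3=\langle z,v\rangle$$

are $J_z$-linear coordinates. Evaluating on $Q$ verifies the first of the following formulas, and the second follows by setting $v=n$:

$$\begin{aligned}\ell(n,v)&=\kappa\big(-\bar n_3a_1+(2n_2-n_3z_2)a_2+n_3a_3\big),\\ R(n)&=\kappa\big(|n_3|^2z_1+n_2^2-2n_2n_3z_2+\tfrac12n_3^2z_2^2\big).\end{aligned}\tag{4}$$

Write $\Theta(z,v)$ for $\Theta(J_z,v)$. For fixed $v$ it is holomorphic in $z$.

An element $g\in G$ acts on $(a_1,a_2)$ with determinant $j^{-1}$, and multiplies $a_3$ by $j^{-1}$. The determinant of $(a_1,a_2,a_3)$ on the basis $e_1,\delta e_1,e_2$ of $Q$ is the constant $2\delta$. Hence $\Delta=j^2$. It follows that

$$(\Theta|g)(z,v)=j(g,z)^{-1}\,\Theta(g(z),gv)$$

is an action of $G$ on the theta series, and that each series is fixed by a subgroup of finite index in $\Gamma$.

For $\lambda\in V$, define $(U_\lambda\Theta)(z,v)=e^{\pi iE(\lambda,v)}\Theta(z,v+\lambda)$. Then

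$$U_\lambda U_{\lambda'}=e^{\pi iE(\lambda',\lambda)}U_{\lambda+\lambda'},\qquad (U_{g\lambda}\Theta)|g=U_\lambda(\Theta|g).$$

Substitution in (3) gives the following effects on $\phi$.

| Operator | $\phi(n)$ becomes |
|---|---|
| $U_\lambda$ with $\lambda\in P$ | $\phi(n-\lambda)$ |
| $U_\lambda$ with $\lambda\in Q$ | $e^{2\pi iE(n,\lambda)}\phi(n)$ |
| $T_{e_1,t}$ | $e^{2\pi i\,ct\,n_3\bar n_3}\phi(n)$ |

**Definition.** Let $k$ be a positive integer. A theta series $\Theta$ is *$k$-adapted* to $T_{u,t}$ if there is a fractional ideal $\mathfrak b$ with

$$t\in kc\operatorname{Nm}(\mathfrak b)\,\mathbb Z\qquad\text{and}\qquad U_\lambda\Theta=\pm\Theta\ \text{ for all }\lambda\in\mathfrak bu .$$

It is *strictly adapted* if this holds with $k=1$ and all signs $+$. We use the same terms for $\Gamma$ when they hold for every transvection in $\Gamma$.

When $u=e_1$, the second row of the table shows:

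> $(*)$ On the support of $\phi$, the coordinate $n_3$ lies in a single coset of $\mathfrak b^*=\mathfrak b/(c\operatorname{Nm}\mathfrak b)$. If all signs are $+$, this coset is $\mathfrak b^*$ itself.

### The gradient gives 1-forms

For a tangent vector $\xi=(\xi_1,\xi_2,0)$ at $z$, let $\xi^+$ be its orthogonal projection to $z^\perp$. Its $a$-coordinates are $(\xi_1,\xi_2,0)$. Define $\omega_\Theta(\xi)$ to be the derivative of $\Theta(z,\cdot)$ at $v=0$ in the direction $\xi^+$. By (3) and (4),

$$\omega_\Theta=\kappa\sum_n\phi(n)e^{R(n)}\big(-\bar n_3\,dz_1+(2n_2-n_3z_2)\,dz_2\big).\tag{5}$$

Since $(dg\,\xi)^+=j^{-1}g\xi^+$, we have $g^*\omega_\Theta=\omega_{\Theta|g}$.

**Proposition 2.** *Given finitely many theta series strictly adapted to $\Gamma$, possibly with different values of $c$, their forms $\omega_\Theta$ are holomorphic on a common connected finite étale cover of $X$.*

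*Proof.* Each of the series is fixed by every transvection $T_{u,t}\in\Gamma$. To see this, move $u$ to $e_1$. Then $(*)$ gives $ct|n_3|^2\in\mathbb Z$ on the support of $\phi$, and the third row of the table applies.

Their common stabilizer $\Gamma'\subset\Gamma$ therefore has finite index and contains all transvections of $\Gamma$. The coordinates (1) are the same for both groups, so $X_{\Gamma'}\to X$ is étale.

At any cusp, apply (5) to the appropriate $\Theta|g$. The $n$-th term depends on $z_1$ through $q^{ct|n_3|^2}$, a nonnegative integral power of $q$. The differential $dz_1$, a constant multiple of $dq/q$, occurs only when $n_3\ne0$. So the form is holomorphic along the boundary. ∎

### The logarithmic mean gives an inequality

For a fractional ideal $\mathfrak b$, let $\mu(\mathfrak b)$ be the mean of $\operatorname{dist}(x,\mathfrak b)^2/\operatorname{Nm}\mathfrak b$ over $x\in\mathbb C/\mathfrak b$. It depends only on the ideal class.

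This torus has area $S=\frac12\sqrt D\operatorname{Nm}\mathfrak b$, and the part where $\operatorname{dist}^2\le y$ has area at most $\pi y$. So the mean of $\operatorname{dist}^2$ is at least $\int_0^{S/\pi}(1-\pi y/S)\,dy=S/(2\pi)$. That is,

$$\mu(\mathfrak b)\ge\frac{\sqrt D}{4\pi}.\tag{6}$$

**Proposition 3.** *Let $\Theta\ne0$ be $k$-adapted to $\Gamma$. Let $\mu_i$ be the least value of $\mu(\mathfrak b)$ among the ideals used for the transvections belonging to $B_i$. Then every irreducible curve $C\not\subset B$ satisfies*

$$(K+B)\cdot C\ \ge\ 3k\sum_i\mu_i\,B_i\cdot C\ \ge\ \frac{3k\sqrt D}{4\pi}\,B\cdot C .$$

*Proof.* By the table, $|\Theta(z,v)|$ is periodic in $v$ under a lattice of $V$ independent of $z$. Let $\psi_\Theta(z)$ be the mean of $\log|\Theta(z,v)|$ over $v$.

This mean is finite, since $\Theta(z,\cdot)$ is a nonzero $J_z$-holomorphic function times a nowhere vanishing smooth function. It is plurisubharmonic, since $\Theta$ is holomorphic in $z$. It also satisfies

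$$\psi_{\Theta|g}(z)=\psi_\Theta(g(z))-\log|j(g,z)| .$$

Let $\Psi$ be the average of $\psi$ over the finite orbit $\{\Theta|\gamma:\gamma\in\Gamma\}$. Then $\Psi(\gamma(z))=\Psi(z)+\log|j(\gamma,z)|$. Hence $\|dz_1\wedge dz_2\|=e^{-3\Psi}$ defines a metric with nonnegative curvature current on the canonical bundle of $Y_\Gamma$.

We estimate $\Psi$ near $B_i$. Move that cusp to $e_1$ and use the coordinates (1), in which $dz_1\wedge dz_2$ generates $K+B$. Let $\Theta'$ be any series in the transported orbit. It is $k$-adapted to the generator $T_{e_1,t}$, so by $(*)$ its indices $n_3$ lie in a coset $x_0+\mathfrak b^*$.

By (3) and (4), the modulus of the $n$-th term depends on $z_1$ only through the factor $|q|^{ct|n_3+v_3|^2}$. Comparing with the absolutely convergent series at a fixed small value $|q|=q_0$ gives

$$\log|\Theta'(z,v)|\le ct\operatorname{dist}(x_0+v_3,\mathfrak b^*)^2\,\log|q|+O(1)$$

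for $|q|\le q_0$, uniformly for bounded $z_2$ and $v$. The mean over $v$ of the coefficient of $\log|q|$ is $t\mu(\mathfrak b)/(c\operatorname{Nm}\mathfrak b)\ge k\mu_i$. Therefore

$$\Psi\le k\mu_i\log|q|+O(1).$$

On the normalization of $C$, the local weights $3\Psi$ thus extend subharmonically across the points above $B$. The resulting curvature measure is nonnegative and has total mass $(K+B)\cdot C$. At a point above $B_i$ it has an atom of mass at least $3k\mu_i\operatorname{ord}(q)$. Summing these atoms gives the first inequality, and (6) gives the second. ∎

## 4. Construction of adapted series

Let $\mathfrak a$ be a fractional ideal with $d=c\operatorname{Nm}\mathfrak a\in\mathbb Z$. Let $\chi:\mathfrak a\to\{\pm1\}$ be a semicharacter, meaning that $\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')(-1)^{E(\lambda e_2,\lambda' e_2)}$. The entire functions satisfying

$$e^{-\kappa(w\bar\lambda+|\lambda|^2/2)}\,\vartheta(w+\lambda)=\chi(\lambda)\vartheta(w)\qquad(\lambda\in\mathfrak a)\tag{7}$$

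are the sections of a line bundle of degree $d$ on $\mathbb C/\mathfrak a$. Each has a Fourier expansion

$$\vartheta(w)=e^{\kappa w^2/2}\sum_{\nu\in\mathbb Q\delta}\phi_2(\nu)\,e^{\kappa(\nu^2+2\nu w)},$$

with $\phi_2$ periodic and supported on a lattice. The operator on the left of (7) acts on $\phi_2$ as $U_{\lambda e_2}$ does. This follows by substitution for $\lambda\in\mathbb Q$ and for $\lambda\in\mathbb Q\delta$, and the two families of operators obey the same composition law.

For a coset $A$ of $\mathfrak a$ in $M$, let $\Theta[\vartheta,A]$ be the series with $\phi(n)=\phi_2(n_2)\mathbf 1_A(n_3)$. By the table, it satisfies

$$U_v\Theta=\chi(v_2)(-1)^{c\operatorname{Tr}(v_1\bar v_3/\delta)}\,\Theta\qquad\text{if } v_2,v_3\in\mathfrak a\text{ and }c\bar v_1A\subset\mathcal O.\tag{8}$$

By (5), the coefficient of $dz_2$ in its 1-form is

$$\sum_{x\in A}e^{\kappa|x|^2z_1}\,\vartheta'(-xz_2).\tag{9}$$

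For a positive integer $r$, the *standard data* are

$$c=\varepsilon r/\operatorname{Nm}\mathfrak a,\qquad \chi(\lambda)=(-1)^{r|\lambda|^2/\operatorname{Nm}\mathfrak a}.$$

This $\chi$ is a semicharacter because $\varepsilon-\delta\in2\mathcal O$.

**Lemma 4.** *With the standard data, $\Theta[\vartheta,A]$ is strictly adapted*

1. *to every transvection $T$ with $s(T)\in\varepsilon r\mathbb Z$, if $A\subset(\varepsilon r)^{-1}\mathfrak a$;*
2. *to $T^r$ for every transvection $T\in\Gamma_1(\mathfrak D)$, if $A\subset r^{-1}\mathfrak a$.*

*Proof.* An isotropic vector $v$ has $|v_2|^2=-\operatorname{Tr}(v_1\bar v_3)$. The total exponent of $-1$ in (8) is then $r\operatorname{Tr}\big((\varepsilon-\delta)v_1\bar v_3/\delta\big)/\operatorname{Nm}\mathfrak a$. So the sign is $+$ whenever

$$(\varepsilon-\delta)\,v_1\bar v_3/\operatorname{Nm}\mathfrak a\in2\mathcal O.\tag{10}$$

Write $T=T_{u,t}$. For the first assertion take $\mathfrak b=\mathfrak a\mathfrak b_u$. Then $t\in c\operatorname{Nm}(\mathfrak b)\mathbb Z$. Every $v\in\mathfrak bu$ has all its coordinates in $\mathfrak a$, so (8) applies and (10) holds.

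For the second assertion, note that $s(T)\in\varepsilon^{-1}\mathbb Z$. If $s(T)\in\varepsilon\mathbb Z$, the first assertion applies to $T^r$. Otherwise $D$ is even and $2^ps(T)=2s'$, with $s'$ odd and $p\in\{1,2\}$. Take $\mathfrak b=\mathfrak P^{-p}\mathfrak a\mathfrak b_u$, so that $rt=s'c\operatorname{Nm}\mathfrak b$.

Let $v\in\mathfrak bu$. Its coordinates lie in $\frac12\mathfrak a$, so $c\bar v_1A\subset\mathcal O$. The number $2s'\delta v_i\bar v_j/\operatorname{Nm}\mathfrak a$ is an integer multiple of the entry $t\delta u_i\bar u_j$ of $T-1$. That entry lies in $\mathfrak D$ when $i+j\ge4$. Since $s'$ is odd and $v_i\bar v_j/\operatorname{Nm}\mathfrak a$ is integral away from $\mathfrak P$, we obtain, for $i+j\ge4$,

$$\frac{v_i\bar v_j}{\operatorname{Nm}\mathfrak a}\in\frac{\mathfrak D}{2\delta}=\begin{cases}\mathcal O&8\mid D,\\ \mathfrak P^{-1}&8\nmid D.\end{cases}$$

A rational number in $\mathfrak P^{-1}$ is an integer, so the cases $i=j$ give $v_2,v_3\in\mathfrak a$. The case $(i,j)=(1,3)$ gives (10), because $2-\delta\in2\mathfrak P$ when $8\nmid D$. ∎

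We shall need $\vartheta'(0)\ne0$. With the standard data, this can be arranged in two situations.

- **If $r\ge3$,** the line bundle is very ample, so it has a section with a simple zero at 0.
- **If $r=1$ and 2 does not split in $M$,** that is, $D\not\equiv7\pmod 8$, put $\mathfrak a'=\mathfrak a$ for odd $D$ and $\mathfrak a'=\mathfrak P^{-1}\mathfrak a$ for even $D$. Then $c\operatorname{Nm}\mathfrak a'=1$. Let $\sigma_\mathfrak a$ be the odd theta function of degree one for $\mathfrak a'$. It has simple zeros exactly at $\mathfrak a'$, and its semicharacter is $+1$ exactly on $2\mathfrak a'$. For $\lambda\in\mathfrak a$, the integer $|\lambda|^2/\operatorname{Nm}\mathfrak a$ is even exactly when $\lambda\in2\mathfrak a'$. Thus $\vartheta=\sigma_\mathfrak a$ satisfies (7).

## 5. Proof of parts 1 and 2

The description of the entries of $T-1$ in Section 2 gives three facts.

- If $N$ is prime to $D$, every transvection $T_{u,t}\in\Gamma(N)\cap\Gamma_1(\mathfrak D)$ is the $N$-th power of $T_{u,t/N}\in\Gamma_1(\mathfrak D)$.
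- If $T\in\Gamma(\mathfrak D^2)=\Gamma(\operatorname{Nm}\mathfrak D)$, then $s(T)\in\varepsilon^{-1}\operatorname{Nm}(\mathfrak D)\mathbb Z$.
- If $D$ is even and $T\in\Gamma(\mathfrak D)$, then $s(T)\in2\mathbb Z$.

### Curves

Take $\mathfrak a=A=\mathcal O$ and any $\vartheta\ne0$. We obtain a $k$-adapted series for each row below. The first two rows use Lemma 4(2) with $r=1$. The last two use (8) with $c=1$, any semicharacter, and $\mathfrak b=\mathfrak b_u$.

| $\Gamma$ | $k$ | $k^2D$ |
|---|---|---|
| contained in $\Gamma_1(\mathfrak D)$ | $1$ | $D$ |
| as in (a) | $N$ | at least $48$ |
| $\Gamma(\mathfrak D^2)$ | $\operatorname{Nm}(\mathfrak D)/\varepsilon\ge4$ | at least $48$ |
| $\Gamma(\mathfrak D)$, $D$ even | $2$ | $4D$ |

Let $C\not\subset B$ be irreducible. If $B\cdot C=0$, then (2) gives $K\cdot C>0$ and $g_C\ge2$. In general, Proposition 3 and (2) give

$$K\cdot C\ge\Big(\frac{3k\sqrt D}{4\pi}-1\Big)B\cdot C,\qquad 2g_C-2\ge\Big(\frac{k\sqrt D}{2\pi}-1\Big)B\cdot C .$$

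Since $16\pi^2/9<18$ and $4\pi^2<40$, we conclude that

$$K\cdot C>0\ \text{ if }k^2D\ge18,\qquad g_C\ge2\ \text{ if }k^2D\ge40.\tag{11}$$

### Proof of part 1

By the table, $k^2D\ge18$ for every group in (i) and (ii), except $\Gamma(\mathfrak D)$ with $D=15$.

For that group we use the exact values of $\mu$. For $y\ge\frac12$, the Voronoi cell of the lattice $L_y=\mathbb Z+\mathbb Z(\frac12+iy)$ is given by $|x_1|\le\frac12$ and $2y|x_2|\le y^2+\frac14-|x_1|$. The mean of $x_1^2+x_2^2$ over it is

$$\frac{1+y^2}{12}-\frac1{192y^2}.$$

The two ideal classes are represented by $L_{\sqrt{15}/2}$, of norm 1, and $3L_{\sqrt{15}/6}$, of norm 3. Their values of $\mu$ are $71/180$ and $57/180$.

Apply Proposition 3 twice, with $r=1$ and $A=\mathfrak a$ running over these two ideals. The ideal used in Lemma 4(1) is $\mathfrak a\mathfrak b_u$, and the class of $\mathfrak b_u$ depends only on the cusp. So both values of $\mu$ occur at each cusp. Averaging the two inequalities gives $(K+B)\cdot C\ge\frac{16}{15}B\cdot C$, and again $K\cdot C>0$.

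In all cases, adjunction gives $K\cdot B_i=-B_i^2>0$. Thus $K$ is positive on every curve, so $X$ is minimal and not ruled. A minimal projective surface of Kodaira dimension 0 or 1 contains a curve with $K\cdot C=0$. Hence $X$ is of general type, and $K$ is ample by Nakai's criterion. ∎

### Proof of part 2

In all four cases $k^2D\ge40$. For (d), note that the only $D<40$ with class number at least 3 are $23$, $31$ and $39$, which are congruent to 7 modulo 8. By (11), Lemma 1 and Proposition 2, it suffices to find three series strictly adapted to $\Gamma$ whose functions (9) are linearly independent.

**Cases (a), (b) and (c).** Take $\mathfrak a=\mathcal O$ and choose $r$ and $m$ as follows.

- In case (a), take $r=m=N$ and use Lemma 4(2).
- In case (b) with $D$ odd, take $r=m=\operatorname{Nm}\mathfrak D$ and use Lemma 4(1).
- In cases (b) and (c) with $D$ even, take $r=1$, $m=2$ and use Lemma 4(1).

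In each case we can choose $\vartheta$ with $\vartheta'(0)\ne0$, and $\Theta[\vartheta,\,x_0/m+\mathcal O]$ is strictly adapted to $\Gamma$ for every $x_0\in\mathcal O$.

Take $x_0=0$, $x_0=1$, and a third $x_0$ whose class modulo $m\mathcal O$ contains neither 0 nor a unit. For $m\ge3$ such a class exists because $m^2>7$. For $m=2$, take $x_0\in\mathfrak P\setminus2\mathcal O$.

On $z_2=0$, the function (9) equals $\vartheta'(0)\sum_{x\in A}e^{\kappa|x|^2z_1}$. The least values of $|mx|^2$ on the three cosets are $0$, $1$, and an integer greater than 1. So the three functions are independent.

**Case (d).** Let $\mathfrak a$ run over representatives of the ideal classes. Take $r=1$, $A=\mathfrak a$ and $\vartheta=\sigma_\mathfrak a$. These series are strictly adapted by Lemma 4(2). With $\tilde q=\exp(2\pi\varepsilon z_1/\sqrt D)$, their functions (9) are

$$f_\mathfrak a=\sum_{x\in\mathfrak a}\tilde q^{\,|x|^2/\operatorname{Nm}\mathfrak a}\,\sigma'_\mathfrak a(xz_2).$$

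Suppose that $\sum\alpha_\mathfrak af_\mathfrak a=0$, and fix a representative $\mathfrak a_0$. Every ideal class contains a split prime, so choose one, $\mathfrak l$, in the class of $\mathfrak a_0^{-1}$.

A pair $(\mathfrak a,x)$ contributes to the coefficient of $\tilde q^{\operatorname{Nm}\mathfrak l}$ exactly when $x\mathfrak a^{-1}$ is $\mathfrak l$ or $\bar{\mathfrak l}$. As the units are $\pm1$, each of these two ideals arises from exactly one pair $(\mathfrak a,\pm x)$. That pair contributes $2\alpha_\mathfrak a$ times the derivative of the odd function $x^{-1}\sigma_\mathfrak a(xz_2)$.

These two odd functions have different zero sets, namely $\mathfrak l^{-1}$ and $\bar{\mathfrak l}^{-1}$, both multiplied by $\mathfrak P^{-1}$ if $D$ is even. They are therefore linearly independent, and so are their derivatives. Hence $\alpha_{\mathfrak a_0}=0$. The $f_\mathfrak a$ are thus independent, and there are at least three of them. ∎

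## 6. The counterexamples

### Proof of part 3

Put $m=32$ if $D=8$, and $m=15$ if $D=15$. In both cases $\rho=i\sqrt m$ generates $\mathfrak D$, and $D\in\mathfrak D$. Let $H$ be the subgroup of the classical group $\Gamma_0(m)\subset \mathrm{SL}_2(\mathbb Z)$ whose diagonal entries are congruent to 1 modulo $D$. The map

$$\begin{pmatrix}a&b\\ mb'&d\end{pmatrix}\longmapsto\begin{pmatrix}a&0&b\rho\\0&1&0\\-b'\rho&0&d\end{pmatrix}$$

embeds $H$ in $\Gamma(\mathfrak D)$. Indeed, the outer columns are isotropic and have pairing $ad-mbb'=1$, and the matrix is the identity modulo $\mathfrak D$.

The embedding $\tau\mapsto(\rho\tau,0,1)$ of the upper half-plane in $\mathbb B$ is equivariant and takes cusps to cusps. It induces a nonconstant morphism from the compact modular curve $X_H$ to $Y^*_{\Gamma(\mathfrak D)}$.

The curves $X_0(15)$ and $X_0(32)$ have genus one and no elliptic points. A matrix of trace 2 in $\Gamma_0(m)$ satisfies $(a-1)^2\equiv0\pmod m$. This forces $a\equiv d\equiv1\pmod D$, so the matrix lies in $H$. Thus $X_H\to X_0(m)$ is unramified, also at the cusps, and $X_H$ has genus one.

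Over a suitable finitely generated field, $X_H$ has infinitely many points. Hence so does $Y^*_{\Gamma(\mathfrak D)}$. ∎

### The gaps in the published argument

First, [DR] applies Nadel's theorem with curvature constant $\gamma=1$. In Nadel's normalization the constant for the 2-ball is $2/3$ [BT, §4]. The relevant divisor is therefore $K-\frac12B$, as in (2), and bigness of $K$ does not suffice. The two counterexamples even have ample $K$.

Second, in the two families left undecided in Section 1, the count of 1-forms in [DR, Proposition 3.8] needs fixed vectors in the second member of a local Arthur packet. For class number two, they are used to raise the count from two to four. For $D\equiv7\pmod 8$, they are needed because of the sign of the root number (see [DR2, Introduction]).

In [DR, §3.1] this member is described as a subrepresentation of a principal series, and its fixed vectors are obtained from its Jacquet module. It is in fact supercuspidal, as the authors state in [DR2, §1.2], so its Jacquet module is zero. We therefore regard these cases as open. For those with $D\ge40$, (11) reduces the Mordellic assertion to the non-density of rational points on $X_\Gamma$.
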